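\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{pt}[subsection]
\newcommand{\point}[1]{\par\medskip\stepcounter{pt}\noindent{\bf\arabic{pt} - #1.}\ }
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\kk}{\mathbf k}
\newcommand{\p}{\mathbf p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\unu}{\underline\nu}

\title{\bf The ground state energy of interacting semimetals\\ in subpolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
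\maketitle

\begin{abstract}
We study the cost of computing the ground state energy per site of a gapless system of interacting lattice fermions, in the thermodynamic limit. We treat Dirac and Weyl semimetals in dimension $d\geq2$, with a weak finite range interaction that respects the symmetries protecting the Fermi points. For these we give a deterministic classical algorithm that returns $n$ binary digits in time $\exp(O(n^{1-1/(12d+12)}))$. The cost is thus smaller than any power of the inverse error, even if the model has a sign problem and the interaction displaces the Fermi points. If the Fermi points are fixed by symmetry, as in the half-filled Hubbard model on the honeycomb lattice, the same bound holds up to the first coupling at which the energy fails to be analytic. The proof splits a convergent renormalization group expansion into two regimes. In the first, the sum over Feynman graphs is cut along sparse walls, on all scales at once. In the second, the effective interaction is so small that $o(n)$ loops suffice.
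\end{abstract}

\tableofcontents

\section{Introduction}

The ground state energy per site is the most basic number attached to a quantum lattice system, and it can be very hard to compute. For a fixed translation invariant Hamiltonian, the natural measure of the difficulty is the time needed to reach an error $\varepsilon$. Aharonov and Irani~\cite{AI} and Watson and Cubitt~\cite{WC} showed that this problem is intractable in the worst case. There is evidence that it stays classically hard when the gap closes only polynomially in the size of the system~\cite{DC}. For weak perturbations of gapped product states, on the other hand, a time polynomial in $1/\varepsilon$ suffices~\cite{BDL}.

For fermions, the usual obstacle is the {\it sign problem}. Rossi et al.~\cite{RP} argued that diagrammatic Monte Carlo has a cost polynomial in $1/\varepsilon$ whenever the perturbation series converges. A rigorous result of this kind was obtained by Chen et al.~\cite{CR}, whose randomized algorithm computes the free energy per site in time $\tilde O(\varepsilon^{-2})$; see also~\cite{FF,HZL}. These results concern positive temperatures, and the range of couplings in~\cite{CR} shrinks, in general, to zero with the temperature. At zero temperature, randomized polynomial algorithms are known for certain models without a sign problem, among which the attractive Hubbard model~\cite{YZ}.

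There is however an important class of gapless systems whose ground state is under mathematical control, namely {\it semimetals}, in which the Fermi surface reduces to finitely many conical points. Short range interactions are then irrelevant in the Renormalization Group (RG) sense, and convergent expansions have been derived for graphene~\cite{GM}, bilayer graphene~\cite{GJ} and Weyl semimetals~\cite{Ma,GMP}. Convergence does not by itself give an efficient algorithm. To reach $\varepsilon=2^{-n}$ one needs about $n$ orders, and each is a sum of factorially many graphs whose vertices range over exponentially large distances. To our knowledge, no polynomial bound had been proved for this class of models.

\medskip

In this paper we prove a {\it subpolynomial} bound, that is, a cost $\varepsilon^{-o(1)}$. This is also smaller than the cost predicted in~\cite{RP}. Subpolynomial algorithms were known for quantum chains at positive temperature~\cite{FFS,Sc}, and for the classical Ising model at high temperature~\cite{Tu}. In both cases the correlation length is finite, whereas here it is infinite.

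\subsection{Definition of the model}

Let $D:=d+1$. Each site $x\in\Z^d$ carries an even number $N_0$ of Majorana operators $\gamma_{x,a}$, which are self-adjoint, anticommute, and square to $1$. A {\it hopping matrix} is a finitely supported function $h$ from $\Z^d$ to the imaginary $N_0\times N_0$ matrices, with $h(-x)=-h(x)^T$. Let $\Phi$ be an even, self-adjoint, traceless polynomial in finitely many $\gamma$'s, and $\Phi_x$ its translates. On the torus $\Z^d/L\Z^d$ we set
\begin{equation}
H=H[h]+U\sum_x\Phi_x,\qquad H[h]:=\frac14\sum_{x,y,a,a'}\gamma_{x,a}h_{aa'}(x-y)\gamma_{y,a'} .
\label{ham}
\end{equation}
Every periodic, finite range fermionic Hamiltonian has this form, up to a constant. We wish to compute
$$e(U):=\lim_{L\to\infty}L^{-d}\min\operatorname{spec}H.$$

The {\it symbol} of an operator is obtained by expanding it in products of distinct $\gamma$'s, and replacing these by Grassmann variables $\psi$. A {\it symmetry} is a substitution $\psi\mapsto\sqrt\sigma\,O\psi$ in even symbols. Here $\sigma=\pm1$, and $O$ is a real orthogonal operator of the form $(O\psi)(x)=\sum_yO(y)\psi(Rx+y)$, with a finite sum and $R\in\mathrm{GL}_d(\Z)$. The case $\sigma=-1$ reverses the order of the operators, and accounts for time reversal. We fix a group $\cG$ of symmetries in which the translations have finite index, and assume that $H[h]$ and $\sum_x\Phi_x$ are {\it invariant} under $\cG$. All coefficients are taken to be algebraic numbers.

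\subsection{Non-interacting system}

Let $\hat h(k):=\sum_xe^{-ikx}h(x)$. We call $h$ a {\it stable semimetal} if there are invariant hopping matrices $h^{(1)},\dots,h^{(s)}$, with $s\geq0$, such that $h_\lambda:=h+\sum_a\lambda_ah^{(a)}$ has the following properties for all small $\lambda\in\R^s$.
\begin{itemize}
\item[(A)] The matrix $\hat h_\lambda(k)$ is singular only at finitely many distinct {\it Fermi points} $p_\omega(\lambda)$, which are analytic in $\lambda$. The projection $P_\omega(\lambda)$ onto the kernel at $p_\omega(\lambda)$ has constant rank, and $\|\hat h_\lambda(k)^{-1}\|\leq(\mathrm{const.})\max_\omega|k-p_\omega(\lambda)|^{-1}$.
\item[(B)] For every invariant hopping matrix $h'$ there is a unique $\nu\in\R^s$ such that
$$P_\omega\Big(\hat h'(p_\omega)-\sum_a\nu_a\hat h^{(a)}(p_\omega)\Big)P_\omega=0\quad\text{for all }\omega.$$
\end{itemize}
Condition (A) says that the bands touch conically. Condition (B) says that an invariant perturbation can move the cones but cannot destroy them. If $s=0$ it cannot move them either, and we say that the Fermi points are {\it pinned}. In appendix~\ref{appex} we check these conditions for isotropic and anisotropic graphene, and for a three-dimensional Weyl semimetal.

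\subsection{Main Theorem}

The model is fixed, and time is counted in bit operations. The letters $K$ and $\kappa$ denote positive constants that depend on the model and may change from line to line. We write
$$\mathsf T(n):=\exp\big(Kn^{1-\frac1{12D}}\big).$$

\begin{mainthm}
Let $d\geq2$, let $h$ be a stable semimetal, and let the interaction be invariant. There exist $U_0>0$ and a deterministic algorithm that, given $n$ and $O(n)$ binary digits of $U\in[-U_0,U_0]$, computes $e(U)$ within $2^{-n}$ in time $\mathsf T(n)$.
\end{mainthm}

\noindent{\bf Remarks:}
\begin{itemize}
\item In terms of the error, the cost is $\exp(K|\log\varepsilon|^{1-1/(12D)})=\varepsilon^{-o(1)}$.
\item No sign condition is imposed on the interaction, and the particle number need not be conserved.
\item The theorem concerns the Hamiltonian~\eqref{ham} itself. The counterterm used in the proof is determined by the algorithm.
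\item The exponent has not been optimized, and we make no claim of practical efficiency.
\end{itemize}

If the Fermi points are pinned, the result extends beyond weak coupling, and to other observables.

\begin{theorem}\label{thpinned}
Assume in addition that $s=0$. Then $e$ is real analytic near $0$. Let $\mathcal I$ be the largest open interval containing $0$ on which it is real analytic. On any fixed compact subset of $\mathcal I$, $e(U)$ can be computed within $2^{-n}$ in time $\mathsf T(n)$.

Moreover, let $|U|\leq U_0$ and fix a local observable with algebraic coefficients. Its Gibbs average at inverse temperature $L$ converges as $L\to\infty$ through odd integers, and the limit can be computed within $2^{-n}$ in time $\mathsf T(n)$.
\end{theorem}

At positive temperature no assumption on the bands is needed, so metals are included. In the translation invariant setting, the following result replaces the randomized $\tilde O(\varepsilon^{-2})$ bound of~\cite{CR} by a deterministic $\varepsilon^{-o(1)}$ bound.

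\begin{theorem}\label{ththermal}
Let $d\geq1$, let $h$ and $\Phi$ be arbitrary, and fix a rational inverse temperature $\beta>0$. The free energy per site is real analytic in $U$ near $0$. On any fixed compact subset of its interval of analyticity around $0$, it can be computed within $2^{-n}$ in time $\mathsf T(n)$.
\end{theorem}

\subsection{Sketch of the proof}

\point{Multiscale decomposition} We write the propagator as a sum of terms $C_j$ that live on lengths $2^j$. For $n$ digits we need $O(n)$ scales and $O(n)$ orders. We split the scales at $j=b$, where $b$ is a small power of $n$.

\point{First regime} For $j<b$, we replace $C_j$ by a piecewise polynomial of low degree. Graphs containing many of the remainder lines are negligible. We then color the walls of all the dyadic grids, so that the walls of each color cut space-time into nested cells. For every graph there is a color whose walls are crossed by few lines. We enumerate the crossing lines and the remainder lines, and integrate the others cell by cell. A cell interacts with the outside through $o(n)$ Grassmann variables, so it is described by $2^{o(n)}$ numbers.

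The use of shifted walls goes back to Baker~\cite{Ba}, and the inclusion-exclusion over sparse walls to Zbarsky~\cite{Zb}, who counted self-avoiding walks in this way on a single scale. Approximating a kernel by polynomials on dyadic cubes is the principle of the fast multipole method~\cite{GR}.

\point{Second regime} The first regime is super-renormalizable, so the effective quartic coupling at its end is exponentially small in $b$. A gain of this kind is used in~\cite{GJ} to control a subsequent marginal regime. Here it shows that $O(n/b)$ loops suffice for all the scales $j\geq b$ together. Only kernels with $O(n/b)$ legs then matter, and these can be tabulated.

\point{Shift of the Fermi points} We expand around $h_\lambda$, with a counterterm $\nu(\lambda,U)$ that keeps the flow bounded. We recover~\eqref{ham} by solving $\lambda+\nu(\lambda,U)=0$ iteratively.

\subsection{Outline}
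\begin{itemize}
\item Section~\ref{secprop} introduces the Grassmann formulation and the single-scale propagators.
\item Section~\ref{secflow} proves the convergence of the expansion. The methods are those of constructive fermionic RG, as in~\cite{GM,Ma,GJ}. We give the proofs because we need an additional complex parameter, as well as stability under perturbations that break the symmetries.
\item Section~\ref{sectrunc} reduces the problem to a finite sum of graphs.
\item Sections~\ref{secfirst} and~\ref{secsecond} evaluate this sum in the two regimes, and section~\ref{secproofs} completes the proofs of the theorems.
\end{itemize}

\section{Free propagator}\label{secprop}

All estimates are uniform in $\lambda$, which ranges over a small fixed ball centered at $0$.

\subsection{Grassmann formulation}\label{secgrass}

\point{Potentials and expectations} Space-time points are denoted by $\x=(x_0,x)\in\R\times\Z^d$. We work either on the whole space ($L=\infty$), or on the torus of large odd side $L$ in all $D$ directions, with fields antiperiodic in $x_0$. A {\it potential} is a sum
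$$V=\sum_{l\geq1}\int V_{2l}(dz_1,\dots,dz_{2l})\,\psi(z_1)\cdots\psi(z_{2l}),\qquad z=(\x,a),$$
whose kernels are antisymmetric complex measures. We identify a quadratic potential with its kernel, viewed as an operator.

The Gaussian convolution with antisymmetric covariance $C$ is $\E_C=e^{\Delta_C}$, where $\Delta_C$ contracts one pair of fields. It satisfies $\E_{C+C'}=\E_C\E_{C'}$. The expression
$$\log\E_Ce^V=\sum_{N\geq1}\frac1{N!}\mathcal E^T_C(V,\dots,V)$$
is defined as the formal sum of connected Feynman graphs. Its constant term is always taken per unit volume. The {\it order} of a graph is its number of vertices.

\point{Partition function} The free propagator $C(\x-\y)$ has Fourier transform
$$\hat C(\kk)=2\big(ik_0+\hat h_\lambda(k)\big)^{-1},\qquad\kk=(k_0,k).$$
At $x_0=0$ it is defined as the mean of its two one-sided limits. Let $\mathcal V$ and $\cM_a$ be minus the time integrals of the symbols of $\sum_x\Phi_x$ and $H[h^{(a)}]$, and let $V_0:=U\mathcal V+\nu\cdot\cM$. The Dyson series and Wick's rule give the following identity of formal series in $(U,\nu)$:
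\begin{equation}
\frac1{L^D}\log\frac{\operatorname{Tr}e^{-L(H[h_{\lambda+\nu}]+U\sum_x\Phi_x)}}{\operatorname{Tr}e^{-LH[h_\lambda]}}=\text{constant term of }\log\E_Ce^{V_0}.
\label{dyson}
\end{equation}

\point{Symmetries} The group $\cG$ acts by $\psi(x_0,\cdot)\mapsto\sqrt\sigma\,O\psi(\sigma x_0,\cdot)$. From now on, ``invariant'' includes invariance under time translations. The potential $V_0$ is invariant, and so is $C$, because $\sigma Oh_\lambda O^T=h_\lambda$.

For real $(U,\nu)$, both are also preserved by conjugating all coefficients and substituting $\psi(x_0,\cdot)\mapsto i\psi(-x_0,\cdot)$. We call this the {\it reality symmetry}.

\subsection{Multiscale decomposition}

Let $\p_\omega:=(0,p_\omega)$. Let $|\kk|^2$ be $k_0^2$ plus the average of $k\cdot k$ over the finite point group of $\cG$. Near the Fermi points, let $\Pi(k)$ be the spectral projection of $\hat h_\lambda(k)$ onto a small fixed interval symmetric about $0$. It is analytic in $(k,\lambda)$, and $\Pi(p_\omega)=P_\omega$. With $g(u):=e^{-1/u}1_{u>0}$, the function
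$$\chi(u):=\frac{g(6/5-u)}{g(6/5-u)+g(u-1)}$$
equals $1$ for $u\leq1$, vanishes for $u\geq6/5$, and satisfies $|\chi^{(i)}|\leq K^{i+1}i!^2$. We fix a small rational $a_0>0$, and define for $j\geq1$
$$\chi_j(\kk):=\sum_\omega\chi\Big(\frac{2^j|\kk-\p_\omega|}{a_0}\Big),\qquad
\hat F_j(\kk):=\sum_\omega\chi\Big(\frac56\,\frac{2^j|\kk-\p_\omega|}{a_0}\Big)\Pi(k),$$
$$\hat C_0:=(1-\chi_1\Pi)\hat C,\qquad\hat C_j:=(\chi_j-\chi_{j+1})\Pi\hat C .$$
Then $C=\sum_{j\geq0}C_j$, and all these operators respect the symmetries. On the torus, their kernels are the (anti)periodizations of those at $L=\infty$. A comparison of supports gives, for $j\geq1$,
\begin{equation}
F_jC_i=C_iF_j=C_i\quad(i\geq j),\qquad F_jF_i=F_i\quad(i>j),\qquad\operatorname{supp}\hat F_{j+2}\cap\operatorname{supp}\hat C_j=\emptyset.
\label{supports}
\end{equation}
We call $F_j$ a {\it filter}. The following lemma is proved in appendix~\ref{appprop}.

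\begin{lemma}\label{lemprop}
\begin{itemize}
\item[(i)] For $L=\infty$ and $j\geq1$, $C_j(\x)=\sum_\omega e^{ip_\omega x}C_{j,\omega}(\x)$, where $C_{j,\omega}$ is smooth on $\R^D$ and
$$|C_{j,\omega}(\x)|\leq K2^{-jd}e^{-\kappa\sqrt{2^{-j}|\x|}},\qquad|\partial^\alpha C_{j,\omega}|\leq K2^{-jd-j|\alpha|}.$$
Moreover $|C_0(\x)|\leq Ke^{-\kappa\sqrt{|\x|}}$, and $|\partial_{x_0}^iC_0|\leq K^{i+1}$ for $x_0\neq0$.
\item[(ii)] For $L\leq\infty$, $j\geq0$ and real unit vectors $u_1,\dots,u_{2l}$,
$$\big|\operatorname{Pf}\big(u_i\cdot u_{i'}\,C_j(z_i,z_{i'})\big)_{i,i'}\big|\leq(K2^{-jd})^l.$$
\item[(iii)] For rational $\lambda$, the Taylor coefficients of $C_{j,\omega}$ at rational points can be computed in time polynomial in $j$, the degree, the input length and the number of digits required. The same holds for the one-sided Taylor coefficients of $C_0$ in $x_0$.
\end{itemize}
\end{lemma}

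\section{Multiscale integration}\label{secflow}

\subsection{Power counting lemma}

Let $w_j:=1+2^{-j}\operatorname{diam}\{\x_1,\dots,\x_{2l}\}$. We denote by $|V_{2l}|_j$ the smallest constant such that the first marginal of $w_j|V_{2l}|$ is at most $|V_{2l}|_j\,dz_1$. With $\rho_j:=\rho\,2^{-3j/4}$, we set
$$\|V\|_j:=2^j\rho_j^{-2}\sum_l\rho_j^{2l}|V_{2l}|_j,\qquad\|V\|'_j:=2^j\rho_j^{-2}\sum_l(0.98\rho_j)^{2l}|V_{2l}|_j.$$
Since $2/0.98^2<2.1$ and $2^{-1/2}/0.98^4<0.77$,
\begin{equation}
\|V\|_{j+1}\leq2.1\|V\|'_j,\qquad\text{and}\qquad\|V\|_{j+1}\leq0.77\|V\|'_j\quad\text{if }V_2=0.
\label{rescale}
\end{equation}
For a quadratic potential, $\|S\|_j=2^j|S|_j\geq\|S\|_0$.

We fix $\rho$ so large that $2^{j/2}K2^{-jd}\leq(\rho_j/100)^2$ for all $j$, where $K$ is the constant of lemma~\ref{lemprop}(ii). This is possible because $d\geq2$. The spare factor $2^{j/2}$ leaves room for a large parameter that counts loops. Given complex numbers $t_j$ with $|t_j|\leq2^{j/2}$, we define a constant $E_j(V)$ and a potential $\cT_j(V)$ by
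$$E_j(V)+\cT_j(V):=t_j\log\E_{t_jC_j}e^{V/t_j}.$$
On the right side, a graph with $i$ loops carries the factor $t_j^i$.

\begin{lemma}\label{lempower}
Let $L\leq\infty$ and let $\epsilon$ be small. If $V,V'$ are periodic potentials with $\|V\|_j,\|V'\|_j\leq\epsilon$, then the series converge, and
\begin{gather*}
\|\cT_j(V)-\cT_j(V')\|'_j\leq(1+K\epsilon)\|V-V'\|_j,\\
|E_j(V)-E_j(V')|\leq K2^{-j}\|V-V'\|_j.
\end{gather*}
If $V$ is quadratic, then so is $\cT_j(V)$, and $\|\cT_j(V)-V\|_j\leq K\|V\|_j^2$.
\end{lemma}

\begin{proof}
We use the tree formula~\cite{BK,AR,SW}. It expresses $\mathcal E^T_C(V^1,\dots,V^N)$ as a sum over the trees on $\{1,\dots,N\}$. Each edge of the tree contracts one field from each of its ends. The remaining fields are convolved with covariance $u_i\cdot u_{i'}\,C$ between $V^i$ and $V^{i'}$, and the unit vectors $u_i$ are averaged with a probability measure.

In $t_j^{1-N}\mathcal E^T_{t_jC_j}$, the prefactor cancels the factors $t_j$ on the edges. By lemma~\ref{lemprop}(i), each edge costs $\int w_j|C_j|\leq K2^j$. By lemma~\ref{lemprop}(ii), each of the other contracted fields costs $\delta:=\rho_j/100$. The weight $w_j$ of the external points is at most the product of the weights of the vertices and edges.

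Let $v_i(u):=\sum_lu^{2l}|V^i_{2l}|_j$. Summing over the roles of its fields, a vertex of degree $d_i$ in the tree contributes the derivative $v_i^{(d_i)}(0.99\rho_j)$. For $N\geq2$ there are $(N-2)!/\prod_i(d_i-1)!$ trees with given degrees, and $\sum_id_i=2N-2$. By Taylor's formula,
$$\sum_{d'\geq1}\frac{(\delta/2)^{d'}}{(d'-1)!}\,v_i^{(d')}(0.99\rho_j)\leq v_i(\rho_j).$$
The sum over trees, divided by $N!$, is therefore at most $(K2^j\delta^{-2})^{N-1}\prod_iv_i(\rho_j)$. Hence, for $N\geq1$,
$$\Big\|\frac{t_j^{1-N}}{N!}\mathcal E^T_{t_jC_j}(V^1,\dots,V^N)\Big\|'_j\leq K^{N-1}\prod_i\|V^i\|_j .$$
The constant term obeys the same bound with an extra factor $K2^{-j}\rho_j^2$. The lemma follows by multilinearity.
\end{proof}

\subsection{Localization}

For a translation invariant quadratic kernel $S$, let $\hat S(\p_\omega):=\int e^{-ip_\omega x}S(d\x)$. On the torus, the integral is taken over $[-L/2,L/2)^D$. We define $\cL S$ as the $\nu\in\mathbb C^s$ that minimizes
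$$\sum_\omega\big\|P_\omega(\hat S-\nu\cdot\hat\cM)(\p_\omega)P_\omega\big\|_{\mathrm{HS}}^2.$$
By the uniqueness in (B), $\cL$ is well defined, linear, and smooth in $\lambda$. It satisfies
\begin{equation}
\cL(\nu\cdot\cM)=\nu,\qquad|\cL S|\leq K2^{-j}\|S\|_j,\qquad|(\partial_\lambda\cL)S|\leq K\|S\|_0.
\label{locbounds}
\end{equation}

\begin{lemma}\label{lemfilter}
We have $\|F_jSF_j\|_j\leq K\|S\|_j$. If $S$ is invariant and $\cL S=0$, then $\|F_jSF_j\|_j\leq K\|S\|_0$.
\end{lemma}

\begin{proof}
The norm $|\cdot|_j$ is submultiplicative under convolution and $|F_j|_j\leq K$, which gives the first bound.

For the second, first let $L=\infty$. The time integral of $S$ is invariant and summable. Truncating it and averaging over $\cG$ modulo translations, we see that it is a limit of complex combinations of invariant hopping matrices. Thus (B) and $\cL S=0$ give $P_\omega\hat S(\p_\omega)P_\omega=0$ for every $\omega$.

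The terms of $\hat F_j$ with different $\omega$ have disjoint supports, so we may treat one $\omega$ at a time. Since $\Pi(k)=P_\omega+O(|k-p_\omega|)$, the corresponding kernel is $e^{ip_\omega x}\varphi_j(\x)P_\omega$, up to a remainder of $|\cdot|_j$-norm at most $K2^{-j}$. Here $\varphi_j(\x)=2^{-jD}\varphi(2^{-j}\x)$, with $\varphi$ a Schwartz function. The measure $S_\omega:=e^{-ip_\omega x}P_\omega SP_\omega$ has total mass zero, so
$$\varphi_j*S_\omega(\x)=\int\big(\varphi_j(\x-\y)-\varphi_j(\x)\big)S_\omega(d\y).$$
Using $|\varphi_j(\cdot-\y)-\varphi_j|_j\leq K2^{-j}|\y|$, we obtain $|F_jSF_j|_j\leq K2^{-j}\|S\|_0$.

For finite $L$, we apply this argument to the restriction of $S$ to $[-L/2,L/2)^D$, and then periodize. The restriction coincides with its $\cG$-average for $|\x|\leq L/K$, so the two differ by a kernel of mass at most $K\|S\|_0/L$. The total mass of $S_\omega$ obeys the same bound. This suffices, because $F_j=0$ unless $2^j\leq KL$.
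\end{proof}

\subsection{The flow and the counterterm}\label{seccounter}

\point{Definition of the flow} Fix an integer $b\geq1$ and a complex $t$ with $|t|<2^{b/2}$. We take $t_j=1$ for $j<b$, and $t_j=t$ for $j\geq b$. At first we treat the relevant couplings as a free sequence $\unu=(\nu_j)_{j\geq0}$ in $\mathbb C^s$, with norm $\|\unu\|:=\sup_j2^j|\nu_j|$.

Starting from $Q_0:=\nu_0\cdot\cM$ and $W_0:=U\mathcal V$, we define $V_j:=Q_j+W_j$ by
\begin{equation}
\begin{gathered}
R_j:=\cT_j(Q_j)-Q_j\quad(j\geq1),\qquad R_0:=0,\\
\Sigma_j:=[\cT_j(V_j)]_2-Q_j-R_j,\qquad\beta_j:=\cL\Sigma_j,\qquad W_{j+1}:=[\cT_j(V_j)]_{\geq4},\\
Q_{j+1}:=F_{j+1}\Big(R_j+\nu_{j+1}\cdot\cM+\sum_{i\leq j}(\Sigma_i-\beta_i\cdot\cM)\Big)F_{j+1}.
\end{gathered}
\label{flow}
\end{equation}
The brackets select the terms with the indicated number of legs. All these potentials are invariant.

\point{Bounds} There is a small $\eta>0$, independent of $L$, $b$ and $t$, such that for $|U|<\eta^2$ and $\|\unu\|<\eta$,
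\begin{equation}
\|Q_j\|_j\leq K\eta,\qquad\|W_j\|_j+\|\Sigma_j\|_j+2^j|\beta_j|\leq K\eta^2\,0.8^j.
\label{flowbounds}
\end{equation}
We prove this by induction. For $j\geq1$, we have $\Sigma_j+W_{j+1}=\cT_j(V_j)-\cT_j(Q_j)$. Lemma~\ref{lempower} and~\eqref{rescale} then give $\|W_{j+1}\|_{j+1}\leq0.8\|W_j\|_j$ and $\|\Sigma_j\|_j\leq2\|W_j\|_j$. For $j=0$ the same holds, except that $\Sigma_0$ also contains $\cT_0(Q_0)-Q_0=O(\eta^2)$. The bound on $\beta_j$ follows from~\eqref{locbounds}. Finally, lemma~\ref{lemfilter} gives
$$\|Q_{j+1}\|_{j+1}\leq K\Big(\|Q_j\|_j^2+\eta+\sum_{i\leq j}\|\Sigma_i\|_0\Big),$$
which closes the induction for small $\eta$.

The flow is thus analytic in $(U,t,\unu)$. Note that $\eta$ depends on $\Phi$ only through an upper bound on $\|\mathcal V\|_0$.

\point{Consistent sequences} Suppose that $\nu_{j+1}=\nu_j+\beta_j$ at each step. For $j\geq1$, $R_j$ is a sum of chains $Q_jC_jQ_j\cdots C_jQ_j$, so $F_{j+2}R_j=0$ by~\eqref{supports}. Therefore~\eqref{flow} reduces to
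$$Q_{j+1}=F_{j+1}[\cT_j(V_j)]_2F_{j+1}.$$
The filter changes the potential by a two-legged vertex. By~\eqref{supports}, this vertex vanishes when each leg is attached to some $C_i$ with $i>j$, or to some $F_i$ with $i>j+1$. In particular, the filters do not affect the constant terms, and a consistent flow computes the true Gaussian integral.

\point{Choice of the counterterm} Given $J\leq\infty$, consider the following map on sequences $(\nu_j)_{j<J}$:
\begin{equation}
\mathfrak B(\unu)_j:=-\sum_{j\leq i<J}\beta_i(\unu).
\label{fixedpoint}
\end{equation}
It is analytic on $\|\unu\|<\eta$, and $\|\mathfrak B(\unu)\|\leq K\eta^2$. By Cauchy's estimate, it is a contraction of the ball $\|\unu\|\leq\eta/2$, with constant $K\eta\leq1/2$. Its fixed point is consistent, is analytic in $(U,t)$, and vanishes at $U=0$.

We denote by $\nu^{(J)}(U,t)$ the component $\nu_0$ of the fixed point, and by $E^{(J)}(U,t)$ the corresponding sum $\sum_{j<J}E_j(V_j)$. Both are uniformly bounded. If we extend finite sequences by zero, the maps~\eqref{fixedpoint} for $J$ and for $\infty$ differ by at most $K0.8^J$. Hence
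\begin{equation}
|\nu^{(J)}-\nu^{(\infty)}|+|E^{(J)}-E^{(\infty)}|\leq K0.8^J.
\label{tailJ}
\end{equation}
For $L=J=\infty$ and $t=1$, we write these functions as $\nu(\lambda,U)$ and $E(\lambda,U)$. We also write $e(\lambda,U)$ for the ground state energy per site of~\eqref{ham} with $h$ replaced by $h_\lambda$.

\begin{proposition}\label{propcounter}
For real $U$ with $|U|<\eta^2$, $\nu(\lambda,U)$ is real, bounded by $K\eta^2$, and $\frac12$-Lipschitz in $\lambda$. Moreover,
\begin{equation}
e(\lambda+\nu(\lambda,U),U)=e(\lambda,0)-E(\lambda,U).
\label{energy}
\end{equation}
\end{proposition}

\begin{proof}
Let $t=1$. For real $U$ and $\unu$, the reality symmetry makes $\hat\Sigma_j(\p_\omega)$ Hermitian. So $\beta_j$ is real, and the fixed point is real too.

For finite $L$, only finitely many $C_j$ are non-zero. By~\eqref{dyson}, the ratio of the traces at $\nu=\nu^{(\infty)}$ equals $\exp(L^DE^{(\infty)})$ as a series in $U$. Both sides are analytic, so they are equal for $|U|<\eta^2$.

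At finite $J$, each Taylor coefficient of $\nu^{(J)}$ and $E^{(J)}$ is a polynomial in finitely many connected Feynman integrals. These converge as $L\to\infty$, by lemma~\ref{lemprop}(i) and dominated convergence. The uniform bounds and~\eqref{tailJ} then imply that $\nu^{(\infty)}$ and $E^{(\infty)}$ converge. The free energy per site is Lipschitz in $\nu$, and differs from the ground state energy per site by at most $K/L$. This proves~\eqref{energy}.

We turn to the Lipschitz bound, with $L=\infty$. At fixed $\unu$, $\beta_j$ depends on $\lambda$ only through $\cL$ and the $C_i,F_i$ with $i\leq j$. Replace each of these objects $X$ by $X+\zeta\partial_\lambda X$, where $\zeta$ is complex and $|\zeta|\leq2^{-j}$. We claim that~\eqref{flowbounds} still holds up to scale $j$, after adjusting the constants once.

Indeed, differentiating a symbol of scale $i$ costs a factor $2^i$, and preserves its support and its symmetries. Also, $\partial_\lambda\hat C_0$ is integrable, so that Gram's inequality applies to it. The proofs of lemmas~\ref{lempower} and~\ref{lemfilter} therefore apply to the modified $C_i$ and $F_i$. By~\eqref{locbounds}, the modification of $\cL$ changes $\beta_i$ by at most $K2^{-j}\|\Sigma_i\|_0$. This adds at most $K\eta^2$ to the norms of the $Q$'s up to scale $j$, and the claim follows.

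Cauchy's estimates in $\zeta$ and in $\nu_i$ now give
$$|\partial_\lambda\beta_j|\leq K\eta^2\,0.8^j,\qquad|\partial\beta_j/\partial\nu_i|\leq K\eta\,2^{i-j}\,0.8^j\quad(i\leq j).$$
Differentiating the fixed point equation at finite $J$, we find
$$\sup_j|\partial_\lambda\nu_j|\leq K\eta^2+K\eta\sup_j|\partial_\lambda\nu_j|.$$
The Lipschitz bound follows for small $\eta$, and it passes to $J=\infty$ by~\eqref{tailJ}.
\end{proof}

\section{Truncation of the expansion}\label{sectrunc}

From now on $L=\infty$ and $U_0:=\eta^2/2$. This section and the next two prove the following statement.

\begin{proposition}\label{propalgo}
Given $n$ and a rational $\lambda$ with $O(n)$ digits, one can compute in time $\mathsf T(n)$ polynomials in $U$, of degree at most $n$, that differ from $\nu(\lambda,U)$ and $E(\lambda,U)$ by at most $K2^{-n}$ on the complex disc $|U|\leq U_0$.
\end{proposition}

We may assume that $n$ is large. With a large constant $K_1$, we choose
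\begin{equation}
\begin{array}{ll}
J:=4n&\text{(number of scales)},\\
b:=\lceil n^{1/(11D+1)}\rceil&\text{(end of the first regime)},\\
m:=\lceil2n/b\rceil&\text{(number of loops in the second regime)},\\
q:=b^3,\quad\bar q:=n^4&\text{(low and high polynomial degrees)},\\
r:=\lceil K_1n/b^2\rceil&\text{(number of exceptional lines)},\\
c:=2b^8+1&\text{(number of colors)}.
\end{array}
\label{param}
\end{equation}
Note that $\log n\leq Kb$, and that a graph of order at most $n$ has at most $Kn$ lines and legs.

\subsection{Piecewise polynomial propagators}

We regard the finitely many translates of $\psi(\x)$ that occur in a vertex as additional components of the field at $\x$. Then $V_0=\int v(\psi(\x))\,d\x$, where $v$ is a fixed polynomial that is linear in $(U,\nu)$. The $C_j$ become larger matrices, which still satisfy parts (i) and (iii) of lemma~\ref{lemprop}.

A {\it cube of scale $j$} is a set $\square=\x_\square+[0,2^j)^D$ with $\x_\square\in2^j\Z^D$. For $\x\in\square$ and $\y\in\square'$, we define $C_j^{[q]}(\x,\y)$ as follows.
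\begin{itemize}
\item If $|\x_\square-\x_{\square'}|_\infty>2^jq^2$, it is zero.
\item Otherwise, for $j\geq1$, we replace each $C_{j,\omega}$ in $C_j(\x-\y)$ by its Taylor polynomial of degree $q$ at $\x_\square-\x_{\square'}$.
\item For $j=0$, we expand in the time variable only. If the two cubes have the same time interval, we use the one-sided expansion selected by the sign of $x_0-y_0$, and the mean of the two when $x_0=y_0$.
\end{itemize}
This kernel is antisymmetric and $2^j\Z^D$-periodic. The Taylor remainder is at most $K^q/q!$, so lemma~\ref{lemprop}(i) gives
\begin{equation}
|C_j(\x-\y)-C_j^{[q]}(\x,\y)|\leq Ke^{-\kappa q}\,e^{-\kappa\sqrt{2^{-j}|\x-\y|}}.
\label{approx}
\end{equation}
The same definition and bound apply with $\bar q$ in place of $q$.

A {\it test field} of scale $j$ and degree $q$ is an expression
\begin{equation}
\theta_a(\x)=\sum_{\square,p,\alpha}\xi_{\square,p,\alpha,a}\,1_\square(\x)\,e^{ip(x-x_\square)}\big(2^{-j}(\x-\x_\square)\big)^\alpha,
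\label{test}
\end{equation}
where $p$ ranges over $0$ and the Fermi points, $|\alpha|\leq q$, and the $\xi$'s are Grassmann variables. We shall use two facts.
\begin{itemize}
\item[(T1)] A test field of scale $j+1$ is obtained from one of scale $j$, of the same degree, by a linear substitution of the variables.
\item[(T2)] For $j\geq1$, $C_j^{[q]}$ is the covariance of a test field of scale $j$ and degree $q$, for an explicit covariance of the $\xi$'s. To see this, expand the Taylor polynomials in $\x$ and $\y$, and note that the set of Fermi points is symmetric under $p\mapsto-p$.
\end{itemize}

\subsection{The graphs that are kept}

\point{Removing graphs with many remainders} We split the propagator of the first regime as
$$\sum_{j<b}C_j=A+B,\qquad A:=\sum_{j<b}C_j^{[q]}.$$
Expand $\log\E_{A+B}e^{V_0}$ in graphs with lines of types $A$ and $B$. Let $\delta Y$ be the sum of those of order at most $n$ that have more than $r$ lines of type $B$. There are at most $n^{Kn}$ of them. Integrating along a spanning tree costs $K2^{bD}$ per vertex, and by~\eqref{approx} each line of type $B$ gains a factor $e^{-\kappa q}$. Thus, for $|U|,|\nu|\leq1$ and $K_1$ large,
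\begin{equation}
\|\delta Y\|_b+|\text{constant term of }\delta Y|\leq e^{Knb-\kappa qr}\leq e^{-nb}.
\label{omitted}
\end{equation}
We define
\begin{equation}
Y_b:=\log\E_{A+B}e^{V_0}-\delta Y,\qquad Y_{j+1}:=t\log\E_{tC_j}e^{Y_j/t}\quad(b\leq j<J).
\label{Ydef}
\end{equation}
These are formal series in $(U,\nu)$, whose coefficients are polynomials in $t$.

We extend $\cL$ to periodic kernels by first averaging over translations. Let $\mathcal E(U,\nu,t)$ be the constant term of $Y_J$, and let $\mathcal N(U,\nu,t):=\cL[Y_J]_2$. Since $\mathcal N=\nu+O(U)+O(\nu^2)$, the equation $\mathcal N=0$ has a unique formal solution $\nu^\circ(U,t)$ that vanishes at $U=0$. We set $E^\circ(U,t):=\mathcal E(U,\nu^\circ,t)$.

\point{Stability} Removing $\delta Y$ breaks the symmetries, and therefore produces relevant terms. The next lemma shows that they do not have enough scales to grow.

\begin{lemma}\label{lemstab}
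The series $\nu^\circ$ and $E^\circ$ converge for $|U|<\eta^2$ and $|t|<2^{b/2}$. There they differ from $\nu^{(J)}$ and $E^{(J)}$ by at most $2^{-n}$.
\end{lemma}

\begin{proof}
Let $\|\unu\|<\eta$, and let $V_j$ be the flow~\eqref{flow}. Let $\delta V_b$ be the non-constant part of $-\delta Y$, evaluated at $\nu=\nu_0$, and set
$$\delta V_{j+1}:=\cT_j(V_j+\delta V_j)-\cT_j(V_j).$$
By lemma~\ref{lempower}, \eqref{rescale} and~\eqref{omitted}, we find inductively that $\|\delta V_j\|_j\leq3^je^{-nb}$ for $b\leq j\leq J$. For large $n$ this is at most $4^{-n}$, since $b\to\infty$.

The map $\unu\mapsto(\mathfrak B(\unu)_j-\cL[\delta V_J]_2)_{j<J}$ is analytic, and is within $K4^{-n}$ of $\mathfrak B$ by~\eqref{locbounds}. It is therefore a contraction as well. Its fixed point is analytic in $(U,t)$, vanishes at $U=0$, and lies within $K4^{-n}$ of that of $\mathfrak B$.

This fixed point is consistent up to $\nu_{J-1}$. We have $\cL R_j=0$, because $\hat C_j(\p_\omega)=0$ for $j\geq1$, and we have $\cL(F_jSF_j)=\cL S$. Hence
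$$\cL[\cT_{J-1}(V_{J-1}+\delta V_{J-1})]_2=\nu_{J-1}+\beta_{J-1}+\cL[\delta V_J]_2=0.$$
The flow $V_j+\delta V_j$ differs from the non-constant part of~\eqref{Ydef} only by the filters $F_1,\dots,F_{J-1}$. As explained in section~\ref{seccounter}, these affect neither the constant term nor $F_J[Y_J]_2F_J$. The component $\nu_0$ of the fixed point thus solves $\mathcal N=0$, and so equals $\nu^\circ$.

Finally, the estimate on $E^\circ$ follows from~\eqref{omitted}, from lemma~\ref{lempower}, and from Cauchy's estimate for $\sum_jE_j(V_j)$ as a function of $\unu$.
\end{proof}

\point{Truncation in orders and loops} Truncate $\nu^\circ$ and $E^\circ$ modulo $U^{n+1}$ and $t^m$, and then set $t=1$. By lemma~\ref{lemstab}, Cauchy's estimates and~\eqref{tailJ}, the resulting polynomials differ from $\nu(\lambda,U)$ and $E(\lambda,U)$ on $|U|\leq U_0$ by at most
$$K\big(2^{-n}+2^{-bm/2}+0.8^J\big)\leq K2^{-n}.$$
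They are obtained in polynomial time, by formal substitution, from the coefficients of $\mathcal E$ and $\mathcal N$ of order at most $n$ and degree less than $m$ in $t$. It remains to compute these coefficients.

\point{Replacing the remaining lines} A crude bound, as in~\eqref{omitted} but with range $2^J$, shows that these coefficients are at most $e^{Kn^2}$. The same bound shows that they change by at most $e^{Kn^2-\kappa\bar q}$ under the replacements
\begin{equation}
B\ \longrightarrow\ \bar B:=\sum_{j<b}\big(C_j^{[\bar q]}-C_j^{[q]}\big),\qquad C_j\ \longrightarrow\ C_j^{[\bar q]}\quad(b\leq j<J).
\label{replace}
\end{equation}
The formal substitution is a polynomial of degree at most $Kn$ in them, whose own coefficients sum to at most $e^{Kn^2}$ in absolute value. The final result therefore changes by at most $e^{Kn^3-\kappa n^4}$, which is negligible. We make the replacements~\eqref{replace} from now on.

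\point{Tables} Evaluate $Y_j$ on a test field of scale $j$ and degree $\bar q$. We define the {\it grade} of a term with $2l$ variables $\xi$ and a factor $t^i$ as $i+l-1$. The {\it table of $Y_j$} consists of the coefficients of the terms of order at most $n$ and grade less than $m$, modulo the translations in $2^j\Z^D$. It includes the constant terms.

Each such term has at most $2m$ variables, and they lie within $Kn\bar q^2$ cubes of each other. A table therefore has at most $n^{Km}$ entries. Plane waves at the Fermi points have the form~\eqref{test}, so the table of $Y_J$ determines the required coefficients of $\mathcal E$ and $\mathcal N$.

In the next two sections we count arithmetic operations. Rounding is discussed at the end.

\section{First regime}\label{secfirst}

We now compute the table of $Y_b$. It is the sum of the connected graphs of order at most $n$, with at most $2m$ legs and with lines $A$ or $\bar B$, at most $r$ of which are $\bar B$.

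\subsection{Reduction to finitely many points}

\point{Finite window} By periodicity, it suffices to consider graphs with a vertex in the cube $\square_0$ of scale $b$ at the origin. Such graphs stay within $Kn\bar q^2$ cubes of $\square_0$, and we restrict all vertices to this window.

To extract the constant term, we multiply the vertices in $\square_0$ by $1+\mu_\circ$, where $\mu_\circ^2=0$. At order $N$, the coefficient of $\mu_\circ$ in the sum of the graphs without legs is $N2^{bD}$ times the constant term per unit volume.

\point{Discrete time} Fix a graph, and fix the cubes of scale $0$ that contain its $N$ vertices. For each weak ordering of the fractional parts of the times, the integrand is a polynomial in these, of degree at most $Kn\bar q$. For every $\alpha$, the sum
$$\sum_{0\leq a_1<\dots<a_i<M}a_1^{\alpha_1}\cdots a_i^{\alpha_i}$$
is a polynomial in $M$ of degree $i+|\alpha|$. Hence the Riemann sum of the graph with time step $1/M$ is a polynomial in $1/M$, of degree at most $Kn\bar q$. Its value at $0$ is the integral.

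By Lagrange interpolation, it thus suffices to compute the Riemann sums for $M\leq Kn\bar q+1$. For each such $M$, the vertices range over a finite set $\Omega$ with $|\Omega|\leq e^{Kb}$.

\subsection{Sparse walls}

\point{Colors} A {\it wall of scale $j$} is a hyperplane on which one of the $D$ coordinates takes a fixed value in $2^j\Z$. Its {\it color} is that value modulo $c$.

Since $c$ is odd, the parallel walls of scale $j$ and of a given color $i$ are spaced by $c\,2^j$. They divide space-time into half-open {\it cells}, each made of $c^D$ cubes of scale $j$. A wall of scale $j+1$ is also a wall of scale $j$, with the same color. Therefore {\it the cells of a given color are nested}: a cell of scale $j+1$ is the union of $2^D$ cells of scale $j$.

Expand each line $A$ into its scales. We say that a line $C_j^{[q]}$ is {\it cut by the color $i$} if its ends lie in different cells of scale $j$ and color $i$. The ends of a non-zero line are separated by at most $Dq^2$ walls of its own scale, so it is cut by at most $Dq^2$ colors.

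Let $N_i$ be the number of lines of a graph that are cut by the color $i$. Then $\sum_iN_i\leq Knq^2$. By~\eqref{param}, some color has $N_i\leq Knq^2/c\leq r$, if $K_1$ is large. Consequently, for every graph and every position of its vertices,
\begin{equation}
1=\sum_{\emptyset\neq I\subset\Z/c\Z}(-1)^{|I|+1}\prod_{i\in I}1_{N_i\leq r}.
\label{incl}
\end{equation}

\point{Generating function} Fix $I$. We introduce a commuting marker $\mu_*$ and markers $\mu_i$ for $i\in I$, and define the covariance
$$\Gamma(\x,\y):=\mu_*\bar B(\x,\y)+\sum_{j<b}C_j^{[q]}(\x,\y)\prod_{\substack{i\in I:\ i\text{ cuts}\\(\x,\y)\text{ on scale }j}}\mu_i .$$
Let $\Xi$ be a test field of scale $b$ and degree $\bar q$ on the window. We work in the algebra $\mathfrak R$ generated by $U$, $\nu$, the markers and the variables of $\Xi$, in which we set to zero:
\begin{itemize}
\item the terms of degree larger than $n$ in $(U,\nu)$;
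\item the terms of degree larger than $2m$ in the variables of $\Xi$;
\item $\mu_\circ^2$, $\mu_*^{r+1}$, and $\mu_i^{r+1}$ for all $i\in I$.
\end{itemize}
Its dimension is at most $n^{K(c+m)}$. Let
$$\mathcal Z:=\E_\Gamma\prod_{\x\in\Omega}\exp\Big(\frac{1+\mu_\circ1_{\square_0}(\x)}M\,v\big(\psi(\x)+\Xi(\x)\big)\Big)\bigg|_{\psi=0}\in\mathfrak R .$$
Since $(\mathcal Z-1)^{n+1}=0$, $\log\mathcal Z$ is a finite sum. It is the sum of the connected graphs with at most $r$ lines $\bar B$ and with $N_i\leq r$ for all $i\in I$. Summing its coefficients over the powers of $\mu_*$ and of the $\mu_i$ gives the contribution of $I$ in~\eqref{incl}. We are left with computing $\mathcal Z$.

\point{Enumerating the exceptional lines} Choose one color $i\in I$. From now on, all cells are those of this color. We write
$$\Gamma=\Gamma'+\sum_{j<b}\Gamma_j,$$
where $\Gamma'$ collects the terms divisible by $\mu_*$ or by $\mu_i$, and $\Gamma_j$ is what is left of scale $j$. By construction, $\Gamma_j$ does not connect different cells of scale $j$.

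We have $\Delta_{\Gamma'}^{2r+1}=0$, and $\Delta_{\Gamma'}$ is a sum of at most $(K|\Omega|)^2$ second derivatives. Expanding $\E_{\Gamma'}$, we write $\mathcal Z$ as a combination, with known coefficients in $\mathfrak R$, of at most $e^{Kbr}$ expressions
\begin{equation}
\E_{\Gamma_0+\dots+\Gamma_{b-1}}\prod_{\x\in\Omega}G_\x(\psi(\x))\Big|_{\psi=0}.
\label{product}
\end{equation}
Here each $G_\x$ is a known polynomial in the field at $\x$, with coefficients in $\mathfrak R$. It has a definite parity, so reordering the product only produces known signs.

\subsection{Integration over the cells}

\begin{lemma}\label{lemcells}
The expression~\eqref{product} can be computed with $\exp(Kb^{11D})$ operations in $\mathfrak R$.
\end{lemma}

\begin{proof}
For a cell $Z$ of scale $j<b$, let $\theta$ be a test field of scale $j$ and degree $q$ on $Z$, and define
$$G_Z(\theta):=\E_{\Gamma_0+\dots+\Gamma_j}\prod_{\x\in Z\cap\Omega}G_\x(\psi(\x))\Big|_{\psi=\theta}.$$
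This is a Grassmann polynomial in at most $Kc^Dq^D\leq Kb^{11D}$ variables. For such polynomials, a product, a linear substitution or a Gaussian convolution costs $\exp(Kb^{11D})$ operations. We compute the $G_Z$ by induction on $j$.

Let $j=0$. We add the time slices of $Z\cap\Omega$ one by one, in increasing order. There are at most $cM$ slices, each with at most $c^d$ points. Let $G^<(\theta)$ be defined as $G_Z$, but with the product restricted to the slices already added.

If $\y$ is in the next slice, then $\x\mapsto\Gamma_0(\x,\y)$ coincides, on the earlier points, with a function of the form~\eqref{test}. This is because the sign of $x_0-y_0$ is fixed there. Contracting $\psi(\y)$ with the earlier points therefore acts on $G^<$ as a directional derivative in the variables of $\theta$.

To add the slice, we multiply $G^<(\theta)$ by $\prod_\y G_\y(\psi(\y))$. We then apply the Gaussian convolution in $(\theta,\psi)$ that accounts for the lines within the slice and for those joining it to the earlier points. Finally, we substitute $\psi(\y)=\theta(\y)$. Each of these steps involves at most $Kb^{11D}$ variables.

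Now let $j\geq1$. The lines of lower scale do not connect different subcells $Z'$ of $Z$. Their contribution is thus the product of the $2^D$ polynomials $G_{Z'}$, which we express in the variables of scale $j$ using (T1). The markers in $\Gamma_j$ depend only on the pair of cubes. So, by (T2), $\E_{\Gamma_j}$ acts on this product as a Gaussian convolution in the same variables. The result is $G_Z$.

Finally, \eqref{product} is the product of the $G_Z(0)$ over the cells of scale $b-1$. The total number of slices and cells that meet $\Omega$ is at most $e^{Kb}$.
\end{proof}

We now collect the costs. There are polynomially many values of $M$, fewer than $2^c$ sets $I$, and $e^{Kbr}$ terms~\eqref{product} for each of them. An operation in $\mathfrak R$ costs $n^{K(c+m)}$. The table of $Y_b$ is therefore computed with at most
\begin{equation}
\exp\Big(K\big(b^{11D}+br+(c+m)\log n\big)\Big)\leq\exp\Big(Kn^{1-\frac1{11D+1}}\log n\Big)\leq\mathsf T(n)
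\label{cost}
\end{equation}
arithmetic operations.

\section{Second regime}\label{secsecond}

\subsection{Integration of one scale}

Let $b\leq j<J$, and suppose that the table of $Y_j$ is known. By (T2), the convolution with $C_j^{[\bar q]}$ acts directly on the variables $\xi$. The interpolation
$$Y(\tau):=t\log\E_{\tau tC_j^{[\bar q]}}\,e^{Y_j/t}$$
solves Polchinski's equation~\cite{Po}
\begin{equation}
\partial_\tau Y=t\Delta Y+\tfrac12\{Y,Y\}.
\label{polchinski}
\end{equation}
Here $\Delta$ joins two legs of $Y$ by a line $C_j^{[\bar q]}$, and $\{Y,Y'\}$ joins a leg of $Y$ to a leg of $Y'$.

The operator $t\Delta$ preserves the order and the grade. Both are additive under $\{\cdot,\cdot\}$, and both are non-negative on the terms that have legs. Therefore~\eqref{polchinski} closes on the terms of order at most $n$ and grade less than $m$. Note that the quadratic terms without loops have grade $0$, so the renormalization of the velocities is kept to all orders up to $n$.

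On these terms $Y(\tau)$ is a polynomial in $\tau$ of degree at most $Kn$, because $\tau$ counts lines. Equation~\eqref{polchinski} determines its coefficients recursively, at a cost polynomial in the size of the table. We then set $\tau=1$ and pass to the variables of scale $j+1$ using (T1). Each monomial produces at most $n^{Km}$ terms under this substitution. This yields the table of $Y_{j+1}$.

The whole second regime thus takes at most $Jn^{Km}\leq\mathsf T(n)$ operations.

\subsection{Rounding}

The computation uses only sums, products and divisions by integers. Its numerical inputs are the coefficients of $v$ and of $\cL$, the phases $e^{ip_\omega x}$, and the Taylor coefficients of the propagators. By lemma~\ref{lemprop}(iii) and its proof, each of them is available to $n^K$ digits in polynomial time.

Because of the truncation in the order, every intermediate number is a polynomial in these inputs of degree at most $n^K$. The absolute values of its terms, before any cancellation, sum to at most $\exp(n^K)$. Floating point arithmetic with a sufficiently large, polynomial number of digits therefore makes the final error smaller than $2^{-n}$. This multiplies the cost by a polynomial in $n$, and completes the proof of proposition~\ref{propalgo}.\qed

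\section{Proof of the theorems}\label{secproofs}

\subsection{Proof of the Main Theorem}

By proposition~\ref{propcounter}, for small $\eta$ the map $\lambda\mapsto-\nu(\lambda,U)$ sends the ball of admissible $\lambda$'s into the ball of half its radius, and contracts distances by $1/2$. We iterate it $n$ times, starting from $0$. At each step we use proposition~\ref{propalgo}, take the real part, and round to $n$ digits. The result satisfies $|\lambda+\nu(\lambda,U)|\leq K2^{-n}$.

The ground state energy per site is Lipschitz in the coefficients of the Hamiltonian. Hence~\eqref{energy} gives
$$e(U)=e(\lambda,0)-E(\lambda,U)+O(2^{-n}).$$
Proposition~\ref{propalgo} provides the second term. The first is
$$e(\lambda,0)=\frac14\sum_{j\geq0}\sum_{x,a,a'}h_{\lambda,aa'}(x)\,C_{j,aa'}(0,x).$$
By lemma~\ref{lemprop}, this series converges geometrically and can be summed within $2^{-n}$ in polynomial time. Increasing $n$ by a constant completes the proof.\qed

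\subsection{Proof of Theorem~\ref{thpinned}}

\point{Analytic continuation} If $s=0$ there is no counterterm, and $e(U)=e(0)-E(U)$ is analytic for $|U|<\eta^2$. Apply proposition~\ref{propalgo} with a large multiple of $n$. By Cauchy's estimate, this gives the first $O(n)$ Taylor coefficients of $e$, to $O(n)$ digits, in time $\mathsf T(n)$.

Fix a compact interval in $\mathcal I$ that contains $0$. The function $e$ extends to a bounded holomorphic function on a rectangle around it. We use the following fact~\cite[lemma~2.2.3]{Bar}: for every complex neighborhood of $[0,1]$, there is a polynomial $\phi$, with $\phi(0)=0$ and $\phi(1)=1$, that maps a disc $|z|\leq R$ with $R>1$ into that neighborhood. We may take its coefficients to be rational.

For a small enough neighborhood, $z\mapsto e(U\phi(z))$ is holomorphic and bounded on that disc, uniformly for $U$ in the interval. Its first $Kn$ Taylor coefficients therefore sum to $e(U)$ within $2^{-n-1}$. They are linear combinations of the first $Kn$ coefficients of $e$, with weights at most $e^{Kn}$ that are computable in polynomial time. This proves the first claim.

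\point{Observables} We may assume that the observable $\mathcal O$ is even, self-adjoint and traceless. The Gibbs state is invariant, so we may average $\mathcal O$ over $\cG$ modulo translations, and assume that $\sum_x\mathcal O_x$ is invariant.

Apply the construction to the interaction $(U\Phi+\zeta\mathcal O)/U_0$, at coupling $U_0$. This is allowed for small complex $\zeta$, if $\eta$ was chosen for the bound $\|\mathcal V\|_0+1$. The finite volume free energies per site are then analytic in $\zeta$, uniformly bounded, and convergent. Their derivatives at $\zeta=0$ are the Gibbs averages of $\mathcal O$, which thus converge to the derivative of the limiting energy. A difference quotient with step $2^{-n}$ gives this derivative within $K2^{-n}$, and requires only $O(n)$ digits of the energy.\qed

\subsection{Proof of Theorem~\ref{ththermal}}

We rescale the Hamiltonian so that $\beta=1$, and let time range over $[0,1)$. The propagator is antiperiodic, and for $0<x_0<1$ it equals $2e^{-x_0h}(1+e^{-h})^{-1}$. Its spatial Fourier transform is analytic, so it decays exponentially in $x$. By the arguments of appendix~\ref{appprop}, it has all the properties of $C_0$ listed in lemma~\ref{lemprop}.

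A single application of lemma~\ref{lempower}, with $j=0$ and $t_0=1$, shows that the series for the free energy converges for small $U$, uniformly in the volume. Its coefficients converge with the volume, as in proposition~\ref{propcounter}. We compute them from~\eqref{omitted}, \eqref{replace} and section~\ref{secfirst}, with $C_j=0$ for $j\geq1$, no counterterm and no external legs.

The free energy at $U=0$ is the integral of an analytic periodic function, so its Riemann sums converge exponentially fast. The extension to larger $U$ is the same as in Theorem~\ref{thpinned}.\qed

\section{Conclusion}

We have shown that the ground state energy of a weakly interacting semimetal can be computed deterministically in a time smaller than any power of the inverse error. Two features of the model are used. Since the fields anticommute, a cell that interacts through few modes is described by few numbers. Since the interaction is irrelevant, all but the first few scales can be treated with a small number of loops.

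Several questions remain open. We do not know the optimal exponent of $n$. The second regime does not cover marginal interactions, such as those of Luttinger liquids or of quadratic band touchings in the plane. Extended Fermi surfaces at zero temperature also lie outside the method, because the number of modes per cube then grows with the scale. Finally, the constants are not uniform as the Fermi points merge, or as $U$ approaches the boundary of $\mathcal I$.

\appendix

\section{Examples}\label{appex}
\setcounter{pt}{0}

We use complex fermions $a_x$, and include $a\mapsto ia$ in $\cG$. Invariant quadratic Hamiltonians then conserve the particle number. If the Bloch matrix of such a Hamiltonian is $\mathsf h(k)$, its Majorana matrix is unitarily equivalent to $\mathsf h(k)\oplus(-\mathsf h(-k)^T)$. It is therefore enough to check (A) and (B) on Bloch matrices.

In the models below there are two fermions per site, with total occupation $n_x$. One may take the interaction $\sum_{x,y}v(x,y)(n_x-1)(n_y-1)$, for any real, finite range $v$ that has the spatial symmetries listed. Up to a constant, this includes the Hubbard interaction.

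\point{Anisotropic graphene} Consider the honeycomb lattice with nearest neighbor hoppings $\tau_1,\tau_2,\tau_3>0$ that satisfy the strict triangle inequalities. The Bloch matrix is off-diagonal, with entry $\vartheta(k)=\tau_1+\tau_2e^{ik_1}+\tau_3e^{ik_2}$. It vanishes at two points $\pm p$, where the three terms form a non-degenerate triangle. The zeros are thus simple, and (A) holds under small changes of the $\tau$'s.

We include in $\cG$ the spin rotations by $\pi$ about the three axes, the order-reversing exchange of $a$ and $a^\dagger$, and the particle-hole map $a_x\mapsto\pm a_x^\dagger$, whose sign depends on the sublattice. An invariant hopping is then real and independent of the spin, and it only connects opposite sublattices. Its values at $\pm p$ are determined by one complex number $\vartheta'(p)$. Since $1$ and $e^{ip_1}$ form a real basis of $\mathbb C$, (B) holds with $s=2$, the $h^{(a)}$ being the first two hoppings.

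\point{Isotropic graphene} If the $\tau_i$ are equal, we may add to $\cG$ the rotation by $2\pi/3$ about a site. It forces $\vartheta'(p)=e^{\pm2\pi i/3}\vartheta'(p)$, so that $\vartheta'(p)=0$ and $s=0$. Theorem~\ref{thpinned} thus applies to the half-filled Hubbard model on the honeycomb lattice.

\point{A Weyl semimetal} On $\Z^3$, for $|\zeta|<1$, let
$$\mathsf h(k)=\sigma_1\sin k_1+\sigma_2\sin k_2+\sigma_3(2+\zeta-\cos k_1-\cos k_2-\cos k_3),$$
where the $\sigma_i$ are the Pauli matrices. It has two conical zeros, at $(0,0,\pm\arccos\zeta)$. We include in $\cG$ the maps
$$a_x\mapsto\sigma_2a^\dagger_{-x},\qquad a_x\mapsto\sigma_3a_{(-x_1,-x_2,x_3)},\qquad a_x\mapsto a_{(x_1,x_2,-x_3)}.$$
The first acts by $\mathsf h'(k)\mapsto-\sigma_2\mathsf h'(k)^T\sigma_2$, and excludes the identity matrix. The second excludes $\sigma_1$ and $\sigma_2$ on the axis $k_1=k_2=0$. The third exchanges the two Fermi points. Hence (A) and (B) hold with $s=1$, and $\lambda$ is a shift of $\zeta$.

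\section{Proof of lemma~\ref{lemprop}}\label{appprop}
\setcounter{pt}{0}

\point{Decay and smoothness} Let $j\geq1$ and write $\kk=\p_\omega+2^{-j}\kk'$. By (A) and a Neumann series, $2^{-j}\Pi\hat C$ is analytic and bounded in a fixed complex neighborhood of the shell $a_0/2\leq|\kk'|\leq6a_0/5$. The derivatives of $2^{-j}\hat C_j$ in $\kk'$ are thus bounded by $K^{|\alpha|+1}\alpha!^2$. Integrating by parts and optimizing in $\alpha$ gives the decay of $C_{j,\omega}$. The bound on its derivatives follows from the support of its Fourier transform, if $a_0$ is small.

The symbol $\hat C_0$ has no singularity. For $\alpha\neq0$, its derivatives are bounded by $K^{|\alpha|+1}\alpha!^2(1+k_0^2)^{-1}$, which gives the decay of $C_0$ at large $|\x|$. Moreover $C_0=C-\sum_{j\geq1}C_j$, and $C=\pm2e^{-x_0h_\lambda}1_{\pm h_\lambda>0}$ for $\pm x_0>0$. This bounds $C_0$ and its time derivatives.

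\point{Pfaffians} For $j\geq1$, the normalized integral or sum of $\|\hat C_j\|$ over the momenta is at most $K2^{-jd}$. On the torus, we use here that $C_j=0$ unless $2^j\leq KL$. The bound then follows from Gram's inequality and $\operatorname{Pf}^2=\det$. The same argument applies to $\sum_{j\geq1}C_j$, with the constant $K$.

For $C$ itself we use H\"older's inequality, as in~\cite{BP}; see also~\cite{PS}. Let $L<\infty$, and take independent copies $\gamma^{(1)},\gamma^{(2)},\dots$ of the free system. By Wick's rule, the Pfaffian is the Gibbs average of the time-ordered product of the operators $\sum_\ell u_{i,\ell}\gamma^{(\ell)}(z_i)$, antisymmetrized at coinciding times. Before time evolution, these operators have norm $1$. H\"older's inequality for traces therefore bounds the average by $1$.

The Pfaffian of a sum of two matrices is a signed sum of products of complementary Pfaffians. This gives the bound for $C_0=C-\sum_{j\geq1}C_j$, and it passes to the limit $L\to\infty$.

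\point{Computation} Suppose that $n'$ digits are required. The numbers $e^{ip_\omega}$ are the finitely many solutions of a fixed real algebraic system with parameter $\lambda$. They can therefore be computed in polynomial time, and so can the values of $\Pi$, of $\hat C$ and of the cutoffs.

The Riemann sum for $C_{j,\omega}$ with mesh $2^{-j}/L'$ is the periodization of $C_{j,\omega}$ with period $2\pi2^jL'$. By part (i), a polynomial $L'$ gives $n'$ digits, at all the points where the value is not already negligible.

Likewise, $C_0$ is approximated by its version on a torus of polynomial side $L'$. For $0<x_0<L'$, this equals $2e^{-x_0h_\lambda}(1+e^{-L'h_\lambda})^{-1}-\sum_{j\geq1}C_j$, which is a finite sum over momenta.

Finally, Taylor coefficients are obtained from values by finite differences, which are one-sided where needed. By the derivative bounds in part (i), a step and a precision with polynomially many digits suffice.\qed

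\end{document}
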